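# Counting the bands needed for flat-band superfluidity

Claude

*Autonomous unpublished manuscript*

## Abstract

In a flat band, the stiffness of a Bose condensate comes from the geometry of the Bloch states. For condensation in one Bloch state of a single flat band, this mechanism was recently shown to need three bands in two dimensions. We solve the counting problem within Bogoliubov theory for uniform-density condensates of any period, in $N$ degenerate flat bands out of $M$, at any interaction strength. We find closed expressions for the condensate superfluid weight and the sound velocities. A condensate with one soft phase can be stable in $d$ dimensions only if $M\ge 2N+d-1$. With several soft phases, the bound is replaced by a Hopf–Stiefel condition, which we show to be optimal for $d\le3$. This condition leaves room for two-band superfluids. In every dimension $d\ge2$, we construct a finite-range two-band model in which all condensates selected by the zero-point energy have linear sound and a positive definite superfluid weight.

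## I. Introduction

Particles in a flat band have no kinetic energy, yet they can carry a supercurrent. For paired fermions, the stiffness is tied to the quantum metric integrated over the Brillouin zone [1]. For repulsive bosons, condensation has been predicted on the kagome lattice [2,3], and the speed of sound and the depletion have been related to the geometry of Bloch states [4]. It is natural to ask which band structures can support such a condensate.

Huhtinen, Dürrnagel, Peri and Huber [5] addressed this question for a uniform-density Bloch state in a single flat band. They showed that the leading superfluid weight at weak coupling is proportional to a condensate quantum metric. They concluded that two dimensions require three bands, and that $d$ dimensions require $d+1$ bands under $C_2\mathcal T$ symmetry. Degenerate flat bands were discussed through an example. A companion work [6] describes uniform states as planar frameworks and identifies their extra Bogoliubov zero modes. Later studies have examined one-dimensional flat-band condensates [7] and their competition with pair superfluids [8].

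Here we remove the restrictions to one flat band, one Bloch state and weak coupling. We obtain the condensate superfluid weight in closed form, and from it a band count that is necessary in every dimension and optimal for $d\le3$. The count contains the rules of Ref. [5] as the case of one flat band and one soft phase. It also shows how they can be evaded. Two bands suffice in any dimension if the condensate superposes several Bloch states.

Our tools come from other fields. The counting of zero modes and self-stresses goes back to Maxwell and Calladine [9], and has been applied to periodic frameworks [10,11] and frustrated magnets [12,13]. The Hermitian partner of a bosonic problem is used in Refs. [11,13,14]. The obstruction to nonsingular bilinear maps is due to Hopf and Stiefel [15]. Selection by fluctuations is the mechanism of order by disorder [16].

## II. Bogoliubov theory

We study the Bose-Hubbard Hamiltonian

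$$H=\sum_{xy}h_{xy}b_x^\dagger b_y+\frac U2\sum_x b_x^\dagger b_x^\dagger b_xb_x,\qquad U>0. \tag{1}$$

The hopping $h\ge0$ is periodic and of finite range, and its lowest bands are flat at zero energy. Let $\rho$ be the condensate density per site, and put $\Delta=U\rho$.

As in Refs. [5,6], we assume that some flat-band state has constant modulus. Such a state minimizes the kinetic and the interaction energy separately. These states are therefore exactly the mean-field minimizers, at every $U$.

We allow any such state that is periodic up to a phase on some supercell. A gauge transformation turns it into $\sqrt\rho\,\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$, and keeps $h$ periodic. From now on, $M$ and $N$ count the orbitals and the flat bands of this supercell, and $|k|$ is the distance to its reciprocal lattice.

We write $\bar X(k)=X(-k)^*$ for the Bloch matrix of the complex conjugate of an operator $X$. The Bogoliubov Hamiltonian is

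$$H_B(k)=\begin{pmatrix}h(k)+\Delta&\Delta\\ \Delta&\bar h(k)+\Delta\end{pmatrix}. \tag{2}$$

The excitation energies are the eigenvalues of $\gamma_zH_B$, with $\gamma_z=\mathrm{diag}(1_M,-1_M)$.

We assume that near $k=0$

$$h(k)=Q(k)^\dagger Q(k), \tag{3}$$

with a smooth $(M-N)\times M$ matrix $Q$. This is automatic if no dispersive band touches the flat bands at $k=0$. One takes $Q=(F^\dagger hF)^{1/2}F^\dagger$, with $F$ a smooth orthonormal frame of the dispersive bands. It also holds in spite of touchings on the kagome, checkerboard and pyrochlore lattices, where $Q$ is an incidence matrix.

With $Q_0=Q(0)$, we define two real vector spaces,

$$\mathcal Z=\{\theta\in\mathbb R^M:Q_0\theta=0\},\qquad \mathcal S=\{\sigma\in\mathbb C^{M-N}:Q_0^\dagger\sigma\in\mathbb R^M\}. \tag{4}$$

The elements of $\mathcal Z$ are the *soft phases*: periodic phase changes that cost no energy at quadratic order. They include the global phase $\mathbf 1$. The elements of $\mathcal S$ are analogous to states of self-stress.

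For the inner product $\mathrm{Re}\langle\cdot,\cdot\rangle$, the space $\mathcal S$ is the orthogonal complement of $iQ_0\mathbb R^M$. The dimensions $z=\dim\mathcal Z$ and $s=\dim\mathcal S$ thus obey $s=2(M-N)-(M-z)$, that is,

$$s-z=M-2N. \tag{5}$$

## III. Superfluid weight in flat bands

### A. Condensate contribution

We define the condensate superfluid weight $D$ by a uniform twist $h(k)\to h(k+q)$ [17]. At quadratic order, the relaxed mean-field energy per cell rises by $\frac12q\cdot Dq$. This contribution corresponds to $D_1+D_2^{\rm ndeg}$ in Ref. [5].

Let $\Pi$ be the orthogonal projector onto $\mathcal S$. We introduce a map $B(k):\mathcal Z\to\mathcal S$, linear in $k$, and a positive symmetric operator $G$ on $\mathcal S$:

$$B(k)\theta=\Pi\,(k\cdot\nabla Q)\,\theta,\qquad \sigma\cdot G\sigma=|\sigma|^2+\frac{|Q_0^\dagger\sigma|^2}{2\Delta}. \tag{6}$$

Derivatives are taken at $k=0$.

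**Result 1.** *At every $\Delta>0$,*

$$q\cdot Dq=2\rho\,\big|G^{-1/2}B(q)\mathbf 1\big|^2. \tag{7}$$

*There are $z$ gapless branches at $k=0$. Up to $O(k^2)$, their energies are the singular values of $\sqrt{2\Delta}\,G^{-1/2}B(k)$, padded with zeros if $s<z$.*

To derive Eq. (7), write the condensate as $\sqrt\rho(\mathbf 1+\xi+i\theta)$, with $\xi$ and $\theta$ real and periodic. The second-order energy is

$$\rho\,\big|Q_0(\xi+i\theta)+(q\cdot\nabla Q)\mathbf 1\big|^2+2\rho\Delta|\xi|^2 .$$

Minimizing over $\theta$ projects the first vector onto $\mathcal S$, where it equals $C\xi+B(q)\mathbf 1$ with $C=\Pi Q_0$. Minimizing over $\xi$ leaves $\rho\,|(1+CC^T/2\Delta)^{-1/2}B(q)\mathbf 1|^2$. Since $C^T\sigma=Q_0^\dagger\sigma$, this is Eq. (7). The spectrum is derived in Appendix A.

If the flat bands are isolated at $k=0$, the result can be expressed through their projector $P(k)$. The map $\sigma\mapsto Q_0^\dagger\sigma$ identifies $\mathcal S$ with the real vectors annihilated by $P(0)$. Let $\Pi'$ project onto these vectors. Differentiating $QP=0$ gives $\partial_\mu Q\,\mathbf 1=-Q_0\,\partial_\mu P\,\mathbf 1$, and therefore

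$$D_{\mu\nu}=2\rho\; r_\mu^T\Big[\Pi'\Big(\mathrm{Re}\,h(0)^{+}+\frac1{2\Delta}\Big)\Pi'\Big]^{-1}r_\nu,\qquad r_\mu=\Pi'\,\mathrm{Re}(\partial_\mu P\,\mathbf 1). \tag{8}$$

Here $h(0)^+$ is the pseudoinverse, and the bracket is inverted on the range of $\Pi'$.

At weak coupling, Eq. (8) becomes $D=(2Un_0^2/M)\mathcal M^D$, with $n_0=M\rho$ and $\mathcal M^D_{\mu\nu}=(2/M)\,r_\mu\cdot r_\nu$. This extends the condensate quantum metric to degenerate bands. For $N=1$ with Bloch state $\varphi$, one has $(r_\mu)_\alpha=\frac M2\partial_\mu|\varphi_\alpha|^2$, which recovers Eq. (7) of Ref. [5]. If $h$ and its derivatives are also real at $k=0$, Eq. (8) reproduces the sum of Eqs. (4) and (10) of that work at all couplings.

### B. Fluctuation contributions

We call a condensate *stable* if two conditions hold:

1. $H_B(k)$ is positive definite for all $k\ne0$.
2. Every gapless branch has a nonzero velocity in every direction.

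References [5,6] require in addition that $z=1$. We keep $z$ as a parameter.

By Result 1, the second condition says that $B(k)$ is injective for all $k\neq0$. A stable condensate therefore has a positive definite $D$. Appendix B shows that stability does not depend on $U$. It is equivalent to the existence of $c>0$ with

$$h(k)+\bar h(k)\ge c|k|^2\quad\text{for all }k. \tag{9}$$

For a stable condensate in $d\ge2$, both the depletion and the fluctuation term $D_3$ of Ref. [5] are finite (Appendix A). At fixed $\Delta$ they are independent of $\rho$, whereas $D\propto\rho$. They are thus relative corrections of order $1/\rho$. We work at leading order in $1/\rho$, and do not evaluate the self-consistency terms of Ref. [5], which belong to the same loop order as $D_3$.

For $z>1$, the relative phases can also adjust to a slowly varying transverse vector potential and screen it. The twist stiffness $D$ then gives the transverse response only once these phases are pinned. We return to this point in Sec. IV C.

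## IV. Stability of flat-band superfluids

### A. The band count

Let $\nu_d(z)$ be the largest integer $j$ with $0\le j<d$ for which $\binom{z+j-1}{j}$ is odd. Then $\nu_d(1)=d-1$, and in low dimensions $\nu_d(z)$ takes the following values:

| $z \bmod 4$ | 1 | 2 | 3 | 0 |
|---|---|---|---|---|
| $d=1$ | 0 | 0 | 0 | 0 |
| $d=2$ | 1 | 0 | 1 | 0 |
| $d=3$ | 2 | 2 | 1 | 0 |

**Result 2.** *A stable condensate with $z$ soft phases requires*

$$M\ge 2N+\nu_d(z). \tag{10}$$

*Conversely, let $1\le z\le N$ and let Eq. (10) hold, with either $d\le3$ or $z=1$. Then there is a finite-range model with $N$ isolated flat bands out of $M$ that has a stable condensate with exactly $z$ soft phases.*

The condition $z\le N$ is automatic for isolated flat bands. For $d\le3$, Result 2 therefore determines all possible triples $(M,N,z)$ for such bands.

Necessity follows from the Hopf–Stiefel argument [15,18]. Suppose that $B(k)$ is injective for all $k\ne0$. The map $k\otimes\theta\mapsto B(k)\theta$ then embeds $z$ copies of the tautological line bundle over $\mathbb{RP}^{d-1}$ in a trivial bundle of rank $s$. By Eq. (5), the complement has rank $M-2N$. By the Whitney product formula, its total Stiefel–Whitney class is

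$$(1+\zeta)^{-z}=\sum_{j<d}\binom{z+j-1}{j}\zeta^j\quad\text{in }\mathbb Z_2[\zeta]/(\zeta^d).$$

Stiefel–Whitney classes vanish in degrees above the rank, which gives Eq. (10). The converse is proved in Appendix C.

For a single soft phase, the count reads

$$M\ge2N+d-1. \tag{11}$$

No symmetry is needed, and each additional flat band costs two orbitals. The kagome condensate at the $K$ point saturates this bound.

A supercell of $p$ primitive cells multiplies $M-2N$ by $p$. The sign of $M-2N$ is therefore a property of the model alone, and two cases stand out.

If $M<2N$, the kernels of $h(k)$ and $\bar h(k)$ intersect at every $k$. Every periodic uniform condensate then has a whole Bogoliubov band at zero energy. This explains the failure of the kagome-III model ($M=3$, $N=2$) in Ref. [5], and extends it to all periods.

If $M=2N$, no condensate of any period is stable with $z=1$ in $d\ge2$. This covers two-band models and the pyrochlore lattice, and resembles the Guest–Hutchinson modes of isostatic frameworks [10]. However, Eq. (10) does permit stability if $z$ is even in $d=2$, or a multiple of four in $d=3$.

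### B. Two-band superfluids

We now realize this possibility with two orbitals per primitive cell. On $\mathbb Z^d$, take

$$Q(k)=\sqrt t\,\big(a(k),\,-1\big), \tag{12}$$

where $a$ is a trigonometric polynomial. The flat band consists of the states with $\psi_2=a\psi_1$. It is isolated from the upper band $t(1+|a|^2)$.

Let $\beta(x)$ be periodic on a supercell of $p$ cells, with period one or two along each axis. Suppose that $a=1$ on the reciprocal lattice of this supercell. Then

$$\psi_1(x)=\psi_2(x)=\sqrt\rho\,e^{i\beta(x)} \tag{13}$$

is a mean-field minimizer for every $\beta$. Constant $\beta$ gives a uniform Bloch state, so these models belong to the class excluded in Ref. [5].

The gauge transformation replaces $a$ by $a_\beta=e^{-i\beta}ae^{i\beta}$, a $p\times p$ Bloch matrix with $a_\beta(0)=1$. Define $A_\beta=(a_\beta-\bar a_\beta)/2i$. Then

$$\langle f,(h+\bar h)f\rangle=2t\,\big|\tfrac12(a_\beta+\bar a_\beta)f_1-f_2\big|^2+2t\,|A_\beta f_1|^2 .$$

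By Eq. (9), the state is stable if the singular values of $A_\beta(k)$ are at least $c|k|$.

The soft phases are the vectors $(f,f)$ with $f$ real, so $z=p$. Moreover,

$$\mathcal S=\mathbb R^p,\qquad G=1+t/\Delta,\qquad B(k)(f,f)=i\sqrt t\,(k\cdot\nabla A_\beta)f. \tag{14}$$

To compute $A_\beta$, consider a term $e^{i\tau}w(k)$ in $a$. Let $w$ have real hopping amplitudes, with all displacements equal to $g$ modulo the superlattice. This term contributes $w(k)T_{g,\tau}$ to $A_\beta$, where

$$(T_{g,\tau}f)(x)=\sin[\tau+\beta(x+g)-\beta(x)]\,f(x+g). \tag{15}$$

We also need the parities $j_\mu(x)=x_\mu+\dots+x_d \bmod 2$, with values in $\{0,1\}$, and the matrices

$$(J_\mu f)(x)=(-1)^{j_\mu(x)}f(x+e_\mu).$$

They are real, orthogonal and antisymmetric, and they anticommute.

**Result 3.** *For $d=2$ or $3$, let*

$$a(k)=1+i(e^{ik_1}-1)+i\sqrt{d-1}\sum_{\mu=2}^d\sin k_\mu . \tag{16}$$

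*Take $\beta=\frac\pi2j_2$ in $d=2$, and $\beta=\frac\pi4j_2+\frac\pi2j_3$ in $d=3$. The state (13) is stable, with $z=2$ and $z=4$ respectively. Its superfluid weight per primitive cell and its common sound velocity are*

$$D_{\mu\nu}=\frac{2\rho\,t\Delta}{t+\Delta}\,\delta_{\mu\nu},\qquad c_s=\Delta\sqrt{\frac t{t+\Delta}}. \tag{17}$$

Indeed, Eq. (15) gives $T_{e_\mu,0}=J_\mu/\sqrt{d-1}$ for $\mu\ge2$, so that

$$A_\beta(k)=e^{ik_1}-1+i\sum_{\mu\ge2}\sin k_\mu\,J_\mu .$$

This matrix is normal, with eigenvalues $e^{ik_1}-1\pm(\sum_{\mu\ge2}\sin^2k_\mu)^{1/2}$. A zero requires $k_1=0$ or $k_1=\pi$. The second case is excluded because the square root is less than $2$. The first gives only $k=0$ in the reduced zone, and near that point the eigenvalues have modulus $|k|+O(k^2)$.

Finally, the vectors $\mathbf 1$ and $J_\mu\mathbf 1$ are mutually orthogonal. Result 1 and Eq. (14) then give Eq. (17).

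These examples have the smallest $z$ allowed by Eq. (10). Their weak-coupling superfluid weight, $2U\rho^2$, has the full mean-field size.

### C. Selection by the zero-point energy

Degenerate mean-field states compete through their zero-point energy $E_{\rm zp}$ [3,5,6]. One might suspect that this competition always favors an unstable state in a two-band model, and so restores the three-band rule. It does not.

**Result 4.** *For every $d\ge2$ there is a finite-range two-band model of the form (12) with the following properties, for all $0<\Delta\le t$.*

1. *On any periodic lattice with even side lengths, the mean-field minimizers are exactly the states (13), with $\beta$ an arbitrary function of period two along each axis.*
2. *Every state that minimizes the zero-point energy density in this family is stable. In particular, its superfluid weight $D$ is positive definite.*
3. *At each of these states, the Hessian of $E_{\rm zp}(\beta)$ is positive definite on all phases other than the global one.*

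The proof is given in Appendix D. We arrange that $|a|>1$ except at $2^d$ momenta, which makes the list of mean-field minimizers complete. We then add hopping terms that steer the minimum of $E_{\rm zp}$ into the stable region.

The third property provides the pinning mentioned in Sec. III B. In the standard semiclassical treatment [19], a positive curvature of $E_{\rm zp}$ gaps the $z-1$ relative phases. At the longest wavelengths only the global phase then responds, with stiffness $D$. Fluctuations select the state, but they do not have to supply its stiffness.

## V. Discussion

Within Bogoliubov theory, the stability of a uniform flat-band condensate is constrained by two integers: the excess $M-2N$ and the number $z$ of soft phases. Equation (10) relates them, and cannot be improved in one, two or three dimensions. The three-band rule of Ref. [5] is correct for a condensate in one Bloch state. It does not restrict the model itself, since two bands can support a superfluid with an enlarged unit cell in any dimension.

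Our statements concern the mean-field energy, the Bogoliubov Hamiltonian and its zero-point energy. They do not prove long-range order in the exact many-body ground state, and we have not treated condensates with non-uniform density.

The models of Result 3 are explicit and short-ranged, but we do not claim that fluctuations select the displayed states. The models of Result 4 do have this property, but involve small parameters and a hopping range that we have not estimated. A short-ranged model combining both features would be a natural target for numerical and experimental work.

## Appendix A: Hermitian form of the Bogoliubov problem

We factor $H_B=L^\dagger L$ and define $K=L\gamma_zL^\dagger$:

$$L=\begin{pmatrix}Q&0\\0&\bar Q\\ \sqrt\Delta&\sqrt\Delta\end{pmatrix},\qquad K=\begin{pmatrix}QQ^\dagger&0&\sqrt\Delta\,Q\\0&-\bar Q\bar Q^\dagger&-\sqrt\Delta\,\bar Q\\ \sqrt\Delta\,Q^\dagger&-\sqrt\Delta\,\bar Q^\dagger&0\end{pmatrix}. \tag{A1}$$

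The Hermitian matrix $K$ has the same nonzero eigenvalues as $\gamma_zH_B$. Its dimension is larger by $M-2N=s-z$.

### 1. Sound velocities

A vector $(u,v,w)$ lies in $\ker K(0)$ exactly when $Q_0^\dagger u=Q_0^Tv=:\lambda$ and $\lambda+\sqrt\Delta\,w$ is annihilated by both $Q_0$ and $Q_0^*$. The kernel is therefore spanned by

$$\Psi_\theta=(0,0,\theta),\qquad \Psi_\sigma=(\sigma,\sigma^*,-Q_0^\dagger\sigma/\sqrt\Delta),$$

with $\theta\in\mathcal Z$ and $\sigma\in\mathcal S$. The two families are orthogonal, and the Gram matrix of the second is $2G$. It follows that $\gamma_zH_B(0)$ has the eigenvalue zero with algebraic multiplicity $2z$.

At $k=0$ we have $L^\dagger\Psi_\sigma=0$ and $L^\dagger\Psi_\theta=\sqrt\Delta(\theta,\theta)$. Under small changes $\delta Q$ and $\delta\bar Q$, the $\sigma\sigma$ and $\theta\theta$ blocks of $K$ thus vanish to first order, while

$$\langle\Psi_\sigma|\delta K|\Psi_\theta\rangle=\sqrt\Delta\,(\sigma^\dagger\delta Q-\sigma^T\delta\bar Q)\,\theta. \tag{A2}$$

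For $\delta Q=k\cdot\nabla Q$ we have $\delta\bar Q=-(k\cdot\nabla Q)^*$, and Eq. (A2) equals $2\sqrt\Delta\,\sigma\cdot B(k)\theta$. After normalization, the off-diagonal block is $\sqrt{2\Delta}\,G^{-1/2}B(k)$. Hermitian degenerate perturbation theory now gives the spectrum in Result 1.

### 2. Bounds on fluctuations

For a stable condensate, only the neighborhood of $k=0$ can produce a divergence. Let $\Psi_j$ be orthonormal eigenvectors of $K$ with eigenvalues $\omega_j\ne0$. The paraunitarily normalized Bogoliubov modes are $u_j=\gamma_zL^\dagger\Psi_j/\sqrt{|\omega_j|}$. They satisfy

$$|u_j|^2\le\|L\|^2/|\omega_j|,\qquad |Lu_j|^2=|\omega_j| .$$

The first relation bounds the depletion at momentum $k$ by $O(1/|k|)$.

At zero temperature, $D_3$ consists of products of two matrix elements of $\partial_\mu H_B$ or $\gamma_z\partial_\mu H_B$, divided by $|\omega_j|+|\omega_l|$ [4,5]. Both operators have the form $L'^\dagger L+L^\dagger L'$ with $L'$ bounded. Their matrix elements are therefore $O\big((|\omega_j|+|\omega_l|)/\sqrt{|\omega_j\omega_l|}\big)$. The integrand of $D_3$ is thus also $O(1/|k|)$. Both integrals converge for $d\ge2$.

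## Appendix B: Criterion for stability

The quadratic form of $H_B$ on $(u,v)$ is $\langle u,hu\rangle+\langle v,\bar hv\rangle+\Delta|u+v|^2$. Hence $H_B(k)$ is positive definite exactly when $h(k)+\bar h(k)$ is. It remains to show that Eq. (9) holds near $k=0$ exactly when $B(q)$ is injective for all $q\ne0$.

Suppose first that $B(q)\theta=0$ with $q,\theta\ne0$. Then $(q\cdot\nabla Q)\theta=-iQ_0\theta'$ for some real $\theta'$. At $k=\epsilon q$, the vector $f=\theta+i\epsilon\theta'$ gives $Q(k)f=O(\epsilon^2)$ and $\bar Q(k)f=O(\epsilon^2)$. This violates Eq. (9).

Conversely, suppose that Eq. (9) fails near $k=0$. Then there are $k_n\to0$ and unit vectors $f_n$ with $|Q(k_n)f_n|+|\bar Q(k_n)f_n|=o(|k_n|)$. Along a subsequence, $k_n/|k_n|\to q$ and $f_n\to f$, where $f$ lies in the complex span of $\mathcal Z$. For every $\sigma\in\mathcal S$,

$$\sigma^\dagger Q(k)-\sigma^T\bar Q(k)=2\,\mathrm{Re}(\sigma^\dagger k\cdot\nabla Q)+O(k^2).$$

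Applying this to $f_n$ and dividing by $|k_n|$ gives $B(q)f=0$. The real or the imaginary part of $f$ is then a nonzero null vector of $B(q)$.

## Appendix C: Models that saturate the count

Put $s=M-2N+z$. We first construct an $s\times z$ hopping matrix $W(k)$ with real amplitudes, such that $W(0)=0$ and $|W(k)f|\ge c|k||f|$.

We use two kinds of blocks. The first is the gradient, the column with the $d$ entries $e^{ik_\mu}-1$. The second is the Wilson–Dirac matrix

$$\sum_\mu(1-\cos k_\mu)+i\sum_\mu\sin k_\mu\,\Gamma_\mu .$$

The $\Gamma_\mu$ are real, symmetric, anticommuting matrices of size $r$ that square to one. In terms of Pauli matrices, we take:

- for $d=1$: $\Gamma_1=1$, with $r=1$;
- for $d=2$: $\sigma_x$ and $\sigma_z$, with $r=2$;
- for $d=3$: $\sigma_x\otimes1$, $\sigma_z\otimes1$ and $\sigma_y\otimes\sigma_y$, with $r=4$.

All singular values of this block equal $\{[\sum_\mu(1-\cos k_\mu)]^2+\sum_\mu\sin^2k_\mu\}^{1/2}\ge c|k|$.

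For $d\le3$, take the direct sum of $\lfloor z/r\rfloor$ Wilson–Dirac blocks. If one column remains, add a gradient block. If two or three remain, add that many columns of another Wilson–Dirac block. The number of rows is then $z+\nu_d(z)$, as the table shows. For $z=1$, use the gradient in any dimension. Finally, append zero rows until there are $s$.

Now divide the $M$ orbitals into groups $X,Y,Y',Y''$ of sizes $z,\,s,\,N-z,\,N-z$. Let $\psi_0$ be the amplitude on the first orbital of $X$. Define $h=Q^\dagger Q$ by the $M-N$ rows

$$Q\psi=\begin{pmatrix}\psi_Y-\psi_0\mathbf 1+iW\psi_X\\ (\psi_{Y'}-\psi_0\mathbf 1)+i(\psi_{Y''}-\psi_0\mathbf 1)\end{pmatrix}.$$

The columns $Y,Y'$ form an identity matrix, so $QQ^\dagger\ge1$. There are thus exactly $N$ flat bands, and they are isolated. Also $Q_0\mathbf 1=0$, and

$$\tfrac12\langle\psi,(h+\bar h)\psi\rangle=|W\psi_X|^2+\sum_{I=Y,Y',Y''}|\psi_I-\psi_0\mathbf 1|^2 .$$

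This form has a kernel of dimension $z$ at $k=0$ and satisfies Eq. (9), which proves the converse in Result 2.

## Appendix D: Zero-point selection in two-band models

We use the supercell $\mathbb Z_2^d$, with $p=2^d$ and reduced zone $[-\pi/2,\pi/2]^d$. Momentum integrals are averages over this zone. We write $\Sigma(k)=\sum_\mu\sin^2k_\mu$, and $\|\cdot\|_1$ for the trace norm. Let $g_1=e_1$ and $g_i=e_{i-1}+e_i$ for $i\ge2$, so that translation by $g_i$ flips only the parity $j_i$.

### 1. Target states

Put $\phi_i=\delta^{d+1-i}$ with $\delta$ small. Let $\mathcal T$ be the set of phases for which, on every site,

$$\beta(x)\equiv\beta_0+\sum_i\eta_i\phi_i\,j_i(x)\pmod\pi,$$

with some constant $\beta_0$ and signs $\eta_i=\pm1$.

For such $\beta$, Eq. (15) gives $T_{e_\mu,0}=\eta_\mu\phi_\mu[J_\mu+O(\delta)]$, up to a common conjugation by a diagonal matrix of signs. For real $u$, the matrix $\sum_\mu u_\mu J_\mu$ is $|u|$ times an orthogonal matrix. We can therefore fix $\delta$, and a compact neighborhood $\mathcal U$ of $\mathcal T$, so that the Hermitian matrix

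$$\mathcal H_\beta(k)=i\sum_\mu\sin k_\mu\,T_{e_\mu,0}$$

has all singular values at least $c\sqrt\Sigma$ for $\beta\in\mathcal U$.

### 2. A potential that pins them

The matrix $2i+e^{i\pi/4}T_{g,\tau}$ splits into $2\times2$ blocks, one for each pair $\{x,x+g\}$. Let $\phi$ be the phase difference across a pair, and put $\kappa=\cos2\phi$. For a $2\times2$ matrix, $\|X\|_1^2=\mathrm{Tr}X^\dagger X+2|\det X|$. The trace norm $F_\tau(\phi)$ of the block therefore obeys

$$F_\tau^2=9-\kappa\cos2\tau+\sqrt{64+(\kappa-\cos2\tau)^2}.$$

The right side has a positive second derivative in $\kappa$, and is minimal at $\kappa=\cos2\tau+8\cot2\tau$. This value grows from $0$ to $\infty$ as $\tau$ decreases from $\pi/4$ to $0$. We choose $\tau_i$ so that it equals $\cos2\phi_i$. Then $F_{\tau_i}$ is minimal exactly at $\phi\equiv\pm\phi_i \pmod\pi$, and has positive curvature there.

Define

$$V(\beta)=\sum_i\big\|2i+e^{i\pi/4}T_{g_i,\tau_i}\big\|_1 .$$

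The pairs $\{x,x+g_i\}$ are the edges of a hypercube. The potential $V$ is minimal exactly when every edge in direction $i$ has phase difference $\pm\phi_i$ modulo $\pi$.

The $\phi_i$ are distinct and smaller than $\pi/4$. Summing the differences around a face thus forces parallel edges to carry the same sign. The minimizers of $V$ are therefore exactly $\mathcal T$. Since the hypercube is connected, the Hessian of $V$ on $\mathcal T$ is positive definite modulo the global phase.

### 3. The model

Choose continuous bumps $\chi_1,\dots,\chi_d\ge0$ with equal positive integrals. Their supports are disjoint and lie in the interior of the half zone $k_1>0$. On the reduced zone, put

$$w_0(k)=2i\sum_l[\chi_l(k)-\chi_l(-k)],\qquad w_l(k)=e^{i\pi/4}\chi_l(k)+e^{-i\pi/4}\chi_l(-k).$$

Extend $w_0$ with period $\pi$, and $w_l$ by $w_l(k+\pi e_\mu)=(-1)^{g_l\cdot e_\mu}w_l(k)$. These functions have real hopping amplitudes, with displacements $0$ and $g_l$ modulo two. We take

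$$a=1+\epsilon\tilde a,\qquad \tilde a=m\Sigma+i\eta\sum_\mu\sin k_\mu+iw_0+\sum_le^{i\tau_l}w_l ,$$

with positive parameters $\eta$, $m$ and $\epsilon$. By Eq. (15), $A_\beta=\epsilon\tilde A_\beta$, where

$$\tilde A_\beta=\eta\mathcal H_\beta+w_0+\sum_lw_lT_{g_l,\tau_l}.$$

This matrix does not depend on $m$ or $\epsilon$.

Let $\chi(k)=\sum_l[\chi_l(k)+\chi_l(-k)]$. Since $\mathcal H_\beta$ is Hermitian and $\|T_{g,\tau}\|\le1$, we have $|\mathrm{Im}\langle f,\tilde A_\beta f\rangle|\ge\chi|f|^2$. For $\beta\in\mathcal U$ we also have $|\tilde A_\beta f|\ge(c\eta\sqrt\Sigma-3\chi)|f|$. Together these give

$$|\tilde A_\beta f|\ge c'\ell(k)|f|,\qquad \ell=\chi+\eta\sqrt\Sigma,\qquad\beta\in\mathcal U, \tag{D1}$$

with $c'>0$ independent of $\eta$. The matrix $\tilde A_\beta$ and its $\beta$ derivatives are $O(\ell)$.

We repeatedly use the fact that the trace norm is homogeneous, and smooth on invertible matrices. Suppose that $X_\beta$ has singular values at least $c'\ell$, and that it is $O(\ell)$ together with its first two $\beta$ derivatives. Then its trace norm is $O(\ell)$ in $C^2$. A perturbation of size $\varepsilon\ell$ in $C^2$, with $\varepsilon$ small, changes this norm by $O(\varepsilon\ell)$ in $C^2$.

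We call two functions of $\beta$ *close* if their difference is small uniformly in $\beta$, and small in $C^2(\mathcal U)$. Consider

$$E_1(\beta)=\int\|\tilde A_\beta(k)\|_1 .$$

At $\eta=0$ it equals $2(\int\chi_1)V$. For small $\eta$ it is close to this function. Where $\chi\ge\sqrt\eta$, the term $\eta\mathcal H_\beta$ is a relative perturbation of size $O(\sqrt\eta)$. Elsewhere, both integrands are $O(\sqrt\eta)$ in $C^2$. We fix such an $\eta$.

To obtain a finite range, approximate the continuous functions $w_l/\Sigma$, for $l=0,\dots,d$, by their Fejér means, and multiply back by $\Sigma$. This preserves the reality of the amplitudes and the parities of the displacements. It changes $\tilde A_\beta$ and its $\beta$ derivatives by an arbitrarily small multiple of $\Sigma$. Equation (D1), with a smaller constant, and the closeness of $E_1$ to a multiple of $V$ both persist.

Since $w_l=O(\Sigma)$, we can now choose $m$ so that $\mathrm{Re}\,\tilde a\ge\Sigma$. Then $a=1$ on $\{0,\pi\}^d$, and $|a|>1$ everywhere else. A uniform flat-band state has $\|a\psi_1\|=\|\psi_1\|$. By Parseval's identity, its momenta must lie in $\{0,\pi\}^d$. It therefore has the form (13), which proves the first property.

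### 4. Zero-point energy

Up to a term independent of $\beta$, the zero-point energy per supercell is $E_{\rm zp}=\frac14\int\|K(k)\|_1$.

The matrix $K$ is a polynomial in $\sqrt\Delta$ and in $X=\epsilon\tilde a_\beta(k)$, $\bar X$ and their adjoints. The matrix $X$ and its $\beta$ derivatives are $O(\epsilon\sqrt\Sigma)$. At $X=\bar X=0$, $K$ consists of $p$ identical blocks with eigenvalues $0,\,0,\,\pm2\sqrt{t(t+\Delta)}$. For small $\epsilon$, analytic perturbation theory [20] thus separates $K$ into a positive block, a negative block and a low block of size $2p$. The separation is uniform in $0\le\Delta\le t$.

The contribution of the two gapped blocks to $\|K\|_1$ is analytic, and even in $\sqrt\Delta$. Up to first order in $\epsilon$, it involves only the traces of $X$ and $\bar X$, which do not depend on $\beta$. At $\Delta=0$ it equals $\mathrm{Tr}(h+\bar h)$, which does not depend on $\beta$ either. Its $\beta$-dependent part is therefore $O(\epsilon^2\Delta)$ in $C^2$.

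The low block vanishes at $X=\bar X=0$. It is also $O(\Delta)$, because at $\Delta=0$ it belongs to the third component in Eq. (A1), whose diagonal block is zero for every $\Delta$. By Eqs. (A2) and (14), it equals

$$\epsilon c_s\begin{pmatrix}0&i\tilde A_\beta\\-i\tilde A_\beta^\dagger&0\end{pmatrix}+O(\epsilon^2\Delta\Sigma),$$

with $c_s$ as in Eq. (17). The remainder obeys the same bound after differentiation in $\beta$. Using Eq. (D1), we obtain

$$E_{\rm zp}(\beta)=\text{const}+\tfrac12\epsilon c_s\,[E_1(\beta)+O(\epsilon)],$$

uniformly in $\beta$ and in $C^2(\mathcal U)$, for all $0<\Delta\le t$.

Up to an additive constant and a positive factor, $E_{\rm zp}$ can thus be made as close to $V$ as we wish. Both functions are invariant under the global phase. Every minimizer of $E_{\rm zp}$ then lies in a small neighborhood of $\mathcal T$ inside $\mathcal U$. There the Hessian is positive definite modulo the global phase, and Eq. (D1) implies stability. This proves the second and third properties.

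## References

[1] S. Peotta and P. Törmä, Nat. Commun. **6**, 8944 (2015).

[2] S. D. Huber and E. Altman, Phys. Rev. B **82**, 184502 (2010).

[3] Y.-Z. You, Z. Chen, X.-Q. Sun, and H. Zhai, Phys. Rev. Lett. **109**, 265302 (2012).

[4] A. Julku, G. M. Bruun, and P. Törmä, Phys. Rev. Lett. **127**, 170404 (2021); Phys. Rev. B **104**, 144507 (2021).

[5] K.-E. Huhtinen, M. Dürrnagel, V. Peri, and S. D. Huber, arXiv:2603.08791.

[6] K.-E. Huhtinen, arXiv:2603.09954.

[7] Y. Kim, O. I. Utesov, A. Andreanov, M. V. Fistul, and S. Flach, arXiv:2604.05258.

[8] M. Burgher, S. Loddo, L. Vanderstraeten, N. Goldman, and I. Amelio, arXiv:2605.26231.

[9] C. R. Calladine, Int. J. Solids Struct. **14**, 161 (1978).

[10] S. D. Guest and J. W. Hutchinson, J. Mech. Phys. Solids **51**, 383 (2003).

[11] C. L. Kane and T. C. Lubensky, Nat. Phys. **10**, 39 (2014).

[12] R. Moessner and J. T. Chalker, Phys. Rev. Lett. **80**, 2929 (1998).

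[13] M. J. Lawler, Phys. Rev. B **94**, 165101 (2016).

[14] J. Attig, K. Roychowdhury, M. J. Lawler, and S. Trebst, Phys. Rev. Research **1**, 032047 (2019).

[15] E. Stiefel, Comment. Math. Helv. **13**, 201 (1940/41); H. Hopf, *ibid.* **13**, 219 (1940/41).

[16] J. Villain, R. Bidaux, J.-P. Carton, and R. Conte, J. Phys. (Paris) **41**, 1263 (1980).

[17] M. E. Fisher, M. N. Barber, and D. Jasnow, Phys. Rev. A **8**, 1111 (1973).

[18] J. W. Milnor and J. D. Stasheff, *Characteristic Classes* (Princeton University Press, 1974), §4.

[19] J. G. Rau, P. A. McClarty, and R. Moessner, Phys. Rev. Lett. **121**, 237201 (2018).

[20] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. II.
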